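\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{Boundary transitivity and the index of Pontryagin representations of tree automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}

\textit{Let $G$ be a closed non-amenable group of automorphisms of a locally finite tree, acting minimally. If $G$ is transitive on the boundary, we show that every irreducible representation preserving a form of finite positive index is the tensor product of a Burger--Iozzi--Monod representation with a finite-dimensional one. This removes Tits' independence property from a theorem of Viola. We also decompose the reducible representations. If $G$ is not transitive on the boundary, we construct strongly irreducible representations of every index. Thus the bound $1$ on the index of strongly irreducible representations characterizes boundary transitivity.}

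\section{Introduction}

Throughout, $T$ is a locally finite tree whose vertices have degree at least $3$, with vertex set $V$ and boundary $\partial T$. We are interested in representations of closed subgroups of $\Aut(T)$ that preserve an indefinite form. We use the following terminology.

\begin{itemize}
\item The scalars are $\K\in\{\R,\mathbb{C},\mathbb{H}\}$ and act on the right. Forms are Hermitian and linear in the second variable.
\item A \textit{Pontryagin space} is a Hilbert space $H$ with a form $B$ represented by a bounded invertible self-adjoint operator whose negative spectral subspace is finite-dimensional. The dimension of that subspace is the \textit{negative index}. The \textit{index} is the smaller of the dimensions of the two spectral subspaces; when $\dim H=\infty$ the two notions agree. Up to sign, these are the continuous strongly nondegenerate forms of finite index of \cite{bim,viola}.
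\item A \textit{Pontryagin representation} is a strongly continuous representation by bounded operators preserving $B$. Isomorphisms are required to preserve the forms.
\item A representation is \textit{irreducible} if it has no nontrivial closed invariant subspace. It is \textit{strongly irreducible} if it remains so on every open subgroup of finite index.
\end{itemize}

Burger, Iozzi and Monod \cite{bim} constructed and classified the irreducible real representations of index $1$ of $\Aut(T)$, for $T$ regular or biregular. Viola \cite{viola} then considered closed noncompact subgroups of $\Aut(T)$ that are transitive on $\partial T$ and have Tits' independence property (P). He proved that their irreducible Pontryagin representations have index at most $1$, and that those of index $1$ come from real ones. The situation is quite different for $\mathrm{Isom}(\mathbf{H}^n)$, where the index is unbounded \cite{monodpy}.

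We show that this phenomenon is governed by boundary transitivity alone.

\begin{thm}\label{first}
Let $G<\Aut(T)$ be a closed subgroup that preserves no proper subtree and fixes no end. Let $\K\in\{\R,\mathbb{C},\mathbb{H}\}$.
\begin{enumerate}[label=(\alph*)]
\item If $G$ is transitive on $\partial T$, then every strongly irreducible Pontryagin representation of $G$ over $\K$ has index $0$ or $1$.
\item If $G$ is not transitive on $\partial T$, then every integer $p\geq 1$ is the index of a strongly irreducible Pontryagin representation of $G$ over $\K$.
\end{enumerate}
\end{thm}

We prove more precise statements, in a slightly larger setting. We say that $G$ \textit{acts properly} on $T$ if $G$ is a totally disconnected locally compact group acting with compact open vertex stabilizers. We call $G$ \textit{boundary-transitive} if in addition it is noncompact and transitive on $\partial T$. In that case $T$ is regular or biregular.

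For such a tree and $t>1$, there is a real representation $\pi_t$ of $\Aut(T)$ of index $1$, generated by an equivariant family of vectors $(e_x)_{x\in V}$ with
\begin{equation}\label{harm}
B(e_x,e_x)=-1,\qquad \frac{1}{\deg x}\sum_{y\sim x}e_y=t\,e_x .
\end{equation}
These are the irreducible representations of \cite{bim}; we recall their construction in Section 4. If $\tau$ is a finite-dimensional unitary representation over $\K$, then $\pi_t\otimes_\R\tau$ is a Pontryagin representation of index $\dim\tau$.

\begin{thm}\label{Main}
Let $G$ be boundary-transitive. The irreducible Pontryagin representations of $G$ over $\K$ of index $p\geq1$ are exactly the representations $\pi_t\otimes_\R\tau$, where $t>1$ and $\tau$ is a continuous irreducible unitary representation of $G$ on $\K^p$. The number $t$ and the isomorphism class of $\tau$ are uniquely determined, and $\tau$ has finite image.
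\end{thm}

Under property (P), the only possible $\tau$ are the trivial character and the sign character, and we recover Viola's theorem. Theorem \ref{Main} also applies to all simple algebraic groups of rank one over non-archimedean local fields. The factor $\tau$ cannot be omitted: every $p$ occurs for some boundary-transitive group (Remark \ref{examples}).

Irreducibility is not needed either. Call a Pontryagin representation of negative index $p$ \textit{elementary} if some open subgroup of finite index fixes pointwise a $p$-dimensional subspace on which $B$ is nonpositive. For example, unitary representations are elementary.

\begin{thm}\label{structure}
Every Pontryagin representation of a boundary-transitive group $G$ has a unique orthogonal decomposition into subrepresentations
$$H=H_0\oplus H_1\oplus\dots\oplus H_n\qquad(n\geq0)$$
in which $H_0$ is elementary and $H_j\cong\pi_{t_j}\otimes_\R\tau_j$ for $j\geq1$, where $1<t_1<\dots<t_n$ and the $\tau_j$ are nonzero finite-dimensional unitary representations with finite image.
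\end{thm}

Without boundary transitivity, all of this fails.

\begin{thm}\label{flex}
Let $G$ act properly on $T$, preserving no proper subtree and fixing no end. Assume that $G$ is not transitive on $\partial T$. Then, for every $\K$ and every $p\geq1$, there is a continuum of pairwise non-isomorphic, infinite-dimensional, strongly irreducible Pontryagin representations of $G$ over $\K$ of index $p$. Unless $(p,\K)=(1,\R)$, they can be chosen so that none is the tensor product of a real representation of index $1$ with a finite-dimensional unitary representation.
\end{thm}

This applies, for instance, to the universal groups $U(F)$ of Burger and Mozes \cite{bm} when $F$ is transitive but not $2$-transitive, although these groups have property (P). Any non-amenable closed group of automorphisms of any locally finite tree is covered by Theorem \ref{Main} or by Theorem \ref{flex}: pass to the minimal invariant subtree and erase the vertices of degree $2$.

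We now describe the closest earlier work. In index $1$ over $\R$, the classification in (\cite{bim}, Theorem C) already covers groups without property (P), such as $\mathrm{PGL}_2$ over a local field. The case of $\mathrm{SL}_2$ should also be compared with Ismagilov's work \cite{ism1,ism2} on indefinite representations of $\mathrm{SL}_2$ over general fields. The analysis of vectors fixed by a maximal compact subgroup comes from \cite{monodpy,viola}.

Caprace, Lou\'e and Thom \cite{clt} recently constructed Pontryagin representations of groups acting on buildings by inducing Hecke modules. For trees they recover $\pi_t$, and for other buildings they obtain higher indices. Their hypothesis is that each spherical parabolic subgroup fixes pointwise a maximal negative subspace. Our key step, Proposition \ref{key}, goes in the opposite direction: for trees, this condition holds in \textit{every} Pontryagin representation, after passing to a subgroup of finite index. It replaces both the classification of cuspidal representations and the admissibility theorem used in \cite{viola}.

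Theorem \ref{first} parallels the characterization of boundary transitivity by the type I property, due to Caprace, Kalantar and Monod \cite{ckm} and to Houdayer and Morando \cite{hm}. We use neither result. The construction behind Theorem \ref{flex} deforms the kernel $\lambda^{d(x,y)}$ of \cite{bim} by a matrix version of the counting quasimorphisms of Brooks \cite{brooks}. Counting segments to detect the failure of transitivity is an idea of \cite{bf,cf,ips}, and ordered products of matrices along geodesics appear in \cite{ks,rolli}.

Sect.~2 collects preliminaries. In Sect.~3 we show that the negative part of a representation is virtually spherical. Sect.~4 describes the spherical summands, and Sect.~5 completes the proofs of Theorems \ref{Main} and \ref{structure}. In Sect.~6 we build representations from matrix-valued kernels. In Sect.~7 we apply this to non-transitive groups and prove Theorems \ref{flex} and \ref{first}.

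\section{Preliminaries}

Let $H$ be a Pontryagin space of negative index $p$. A \textit{maximal negative subspace} is a $p$-dimensional subspace on which $B$ is negative definite. Orthogonality always refers to $B$. We use the following standard facts (\cite{bognar}, Chapter IX; \cite{bim}, Section 2), whose proofs are the same for the three choices of $\K$.

\begin{enumerate}[label=(F\arabic*)]
\item Nonpositive subspaces have dimension at most $p$. If $W$ is maximal negative, then $H=W\oplus W^\perp$, and on $W^\perp$ the form $B$ is a scalar product equivalent to the given one.
\item A closed subspace $H'$ on which $B$ is nondegenerate is a Pontryagin space, as is $H'^\perp$. We have $H=H'\oplus H'^\perp$, and the negative indices add up.
\item If two families of vectors span dense subspaces of two Pontryagin spaces and have the same Gram matrix, then an isomorphism of the spaces carries one family to the other.
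\end{enumerate}

For $G$ acting properly on $T$, we write $G_x$ for the stabilizer of $x\in V$. We write $G^\circ$ for the subgroup, of index at most $2$, that moves vertices by even distances. The image of $G$ in $\Aut(T)$ is closed, and the kernel of the action is compact.

\begin{prp}\label{props}
Let $G$ be boundary-transitive. Then $G$ is $2$-transitive on $\partial T$, and each $G_x$ is transitive on $\partial T$, hence on every sphere around $x$. The group $G^\circ$ is transitive on edges, and $G^\circ=G_x*_{G_x\cap G_y}G_y$ for adjacent vertices $x,y$.
\end{prp}

\begin{proof}
The first assertion is (\cite{bm}, Lemma 3.1.1). Edge-transitivity follows, and the amalgam decomposition is then (\cite{serre}, I.4.1, Theorem 6).
\end{proof}

\begin{lem}\label{normal}
Let $G$ be boundary-transitive. Every open normal subgroup $N$ of $G$ is boundary-transitive and of finite index. Every continuous finite-dimensional representation of $G$ has open kernel and finite image.
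\end{lem}

\begin{proof}
The group $N_x$ has finite index in $G_x$, so it has finitely many orbits on the infinite set $\partial T$. Hence $N$ acts nontrivially on $\partial T$. Being normal in a $2$-transitive group, it is transitive.

If $N$ were compact, its fixed points in the geometric realization of $T$ would form a nonempty convex $G$-invariant set. By edge-transitivity this set would be all of $T$, which is absurd. So Proposition \ref{props} applies to $N$. In particular $N$ has at most two orbits on $V$, and $[G:N]\leq2[G_x:N_x]$.

Finally, a Lie group has no small subgroups, so a continuous finite-dimensional representation is trivial on an open subgroup of the profinite group $G_x$. Its kernel is therefore open, hence of finite index.
\end{proof}

\section{Reducing to spherical representations}

In Sections 3 to 5, the group $G$ is boundary-transitive and $(\pi,H)$ is a Pontryagin representation of negative index $p$, not necessarily irreducible. We first observe that a compact group has a well-defined ``negative part''.

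\begin{lem}\label{compact}
In a Pontryagin representation of a compact group $K$, there is a $K$-invariant maximal negative subspace. Any two such subspaces are isomorphic as $K$-modules.
\end{lem}

\begin{proof}
Averaging gives an equivalent $K$-invariant scalar product. The operator that represents $B$ in this scalar product commutes with $K$, and we take its negative spectral subspace.

If $W$ and $W'$ are two invariant maximal negative subspaces, the orthogonal projection $W\to W'$ is equivariant. It is injective because $W'^\perp$ is positive definite, so it is bijective.
\end{proof}

The negative parts of the vertex stabilizers can now be glued along the tree.

\begin{prp}\label{key}
There is an open normal subgroup $N$ of finite index in $G$, contained in $G^\circ$, such that for every vertex $x$ the group $N_x$ fixes pointwise a maximal negative subspace of $H$.
\end{prp}

\begin{proof}
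Let $x,y$ be adjacent. Choose maximal negative subspaces $W_x$ and $W_y$ invariant under $G_x$ and $G_y$ respectively. By Lemma \ref{compact} they are isomorphic as modules over $G_x\cap G_y$. Use such an isomorphism to transport the action of $G_y$ to $W_x$.

We now have actions of $G_x$ and $G_y$ on $W_x$ that agree on $G_x\cap G_y$. By Proposition \ref{props} they define a representation $\sigma$ of $G^\circ$ on $W_x$. It is continuous, because it is continuous on the open subgroup $G_x$. By Lemma \ref{normal}, applied to $G^\circ$, the kernel of $\sigma$ is open and of finite index.

Let $N$ be the intersection of the $G$-conjugates of this kernel. Then $N_x$ fixes $W_x$ pointwise, and $N_y$ fixes $W_y$ pointwise. Every vertex is a translate of $x$ or $y$, and $N$ is normal, so we are done.
\end{proof}

We fix such an $N$; any smaller open normal subgroup would do as well. By Lemma \ref{normal} and Proposition \ref{props}, each $N_x$ is transitive on the spheres around $x$, and $N=\langle N_x,N_y\rangle$ for adjacent $x,y$. Using the Haar probability measure, put
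$$P_x=\int_{N_x}\pi(n)\,dn .$$
This is the orthogonal projection onto the space $H^{N_x}$ of fixed vectors. It preserves every closed $G$-invariant subspace, and $\pi(g)P_x\pi(g)^{-1}=P_{gx}$. By Proposition \ref{key} and (F1), the form $B$ is positive definite on $\ker P_x$. Hence, for all $v\in H$,
\begin{equation}\label{ineq}
B(v,v)-B(P_xv,P_xv)\geq0,\qquad\text{with equality only if }P_xv=v .
\end{equation}

\section{The spherical summands}

We call a function on $V$ a \textit{$t$-eigenfunction} if, for every $x$, its average over the neighbors of $x$ is $t$ times its value at $x$. A $t$-eigenfunction that is constant on the spheres around $x$ is determined recursively by its value at $x$. Let $\omega_t(x,\cdot)$ be the real one with value $1$ at $x$.

\begin{dfn}
For $t>1$ and $x\in V$, put
$$E_x(t)=\{v\in H^{N_x}:\ P_xP_yv=t^2v\},$$
where $y$ is a neighbor of $x$. This does not depend on $y$, since $N_x$ is transitive on the neighbors of $x$. Let $H(t)$ be the closed span of the spaces $E_x(t)$, $x\in V$.
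\end{dfn}

\begin{prp}\label{summand}
Each $E_x(t)$ is negative definite. There are a finite-dimensional unitary representation $(\tau,E)$ of $G$, trivial on $N$, and linear bijections $f_x:E\to E_x(t)$ such that
\begin{gather*}
\pi(g)f_x=f_{gx}\tau(g),\qquad P_xf_z=\omega_t(x,z)f_x,\\
B(f_xa,f_zb)=-\omega_t(x,z)\langle a,b\rangle
\end{gather*}
for all $g\in G$, $x,z\in V$ and $a,b\in E$. The subspace $H(t)$ is $G$-invariant and nondegenerate, of negative index $\dim E$.
\end{prp}

\begin{proof}
Let $v\in E_x(t)$ and $y\sim x$. Then
$$B(P_yv,P_yv)=B(v,P_xP_yv)=t^2B(v,v).$$
By \eqref{ineq} we get $(1-t^2)B(v,v)\geq0$. Equality forces $P_yv=v$, hence $t^2v=v$ and $v=0$. So $E_x(t)$ is negative definite, and in particular finite-dimensional. Moreover, $t^{-1}P_y$ is an isometry from $E_x(t)$ onto $E_y(t)$, with inverse $t^{-1}P_x$.

Let $E$ be the space of families $a=(a_x)_{x\in V}$ such that $a_x\in E_x(t)$ and $P_ya_x=ta_y$ whenever $y\sim x$. Since $T$ is a tree, each evaluation map $f_x:a\mapsto a_x$ is bijective. The scalar product $\langle a,b\rangle=-B(a_x,b_x)$ does not depend on $x$. The formula $(\tau(g)a)_{gx}=\pi(g)a_x$ defines a unitary representation of $G$ on $E$. It is trivial on each $N_x$, hence on $N$.

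It follows that $\pi(n)f_z=f_{nz}$ for $n\in N$. Therefore $P_xf_z$ is the average of $f_w$ over the sphere around $x$ that contains $z$. Taking $z\sim x$, we see that $z\mapsto f_z$ is a $t$-eigenfunction. Then $z\mapsto P_xf_z$ is a $t$-eigenfunction that is constant on the spheres around $x$, so $P_xf_z=\omega_t(x,z)f_x$. The formula for $B$ follows, since $B(f_xa,f_zb)=B(f_xa,P_xf_zb)$.

Finally, $P_xH(t)=E_x(t)$. Thus $H(t)=E_x(t)\oplus(H(t)\cap\ker P_x)$ is the orthogonal sum of a negative definite and a positive definite subspace.
\end{proof}

We next recall the construction of \cite{bim} and extract $\pi_t$ from it.

\begin{prp}\label{existence}
For every $t>1$ there is a real Pontryagin representation $(\pi_t,\mathcal{H}_t)$ of $\Aut(T)$, of negative index $1$, in which an equivariant family $(e_x)$ satisfying \eqref{harm} spans a dense subspace. We have $B(e_x,e_z)=-\omega_t(x,z)$.
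\end{prp}

\begin{proof}
Fix $\lambda>1$ and $o\in V$. On $\ell^2(V,\R)$ consider the form
$$B(v,v)=-v(o)^2+(\lambda^2-1)\sum_{w\neq o}v(w)^2$$
and the vectors $\phi_z=\sum_{w\in[o,z]}\lambda^{d(w,z)}\delta_w$. Summing a geometric series gives
\begin{equation}\label{bimkernel}
B(\phi_x,\phi_z)=-\lambda^{d(x,z)} .
\end{equation}
By (F3), $\Aut(T)$ acts on this space by $\phi_z\mapsto\phi_{gz}$. The stabilizer of $o$ fixes the negative vector $\phi_o$, so it is uniformly bounded. Each $\phi_z$ has open stabilizer, so the action is continuous. We may take $N=\Aut(T)^\circ$.

For $\xi\in\partial T$, let $\Phi_x(\xi)$ be the limit of $\lambda^{-d(x,z)}\phi_z$ as $z$ tends to $\xi$ along a ray. The vector $m_x=P_x\Phi_x(\xi)$ does not depend on $\xi$, and it is nonzero because $B(\phi_x,m_x)=-1$. It is the average of $\Phi_x(\xi)$ for the $N_x$-invariant probability measure $\nu_x$ on $\partial T$.

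Let $y\sim x$. Then $\Phi_y(\xi)=\lambda\Phi_x(\xi)$ if the ray from $x$ to $\xi$ passes through $y$, and $\Phi_y(\xi)=\lambda^{-1}\Phi_x(\xi)$ otherwise. Applying $P_x$ and integrating against $\nu_y$, we obtain
$$P_xm_y=c_y\,m_x,\qquad c_y=\frac{(\deg y-1)\lambda+\lambda^{-1}}{\deg y}.$$
Thus $m_x\in E_x(t)$ for $t=\sqrt{c_xc_y}$. This number increases continuously from $1$ to $\infty$ as $\lambda$ does, so every $t>1$ occurs.

By Proposition \ref{summand}, $m_x$ is a negative vector. Let $e_x$ be its positive multiple with $B(e_x,e_x)=-1$. The family $(e_x)$ is equivariant and satisfies $P_ye_x=te_y$, so it spans the one-dimensional space $E$ of Proposition \ref{summand}. We take $\mathcal{H}_t=H(t)$.
\end{proof}

Return to an arbitrary $(\pi,H)$. The families $(f_xa)$ and $(e_x\otimes a)$ have the same Gram matrix, so (F3) gives
\begin{equation}\label{tensor}
H(t)\cong\pi_t\otimes_\R\tau .
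\end{equation}

\begin{lem}\label{irr}
Let $(\tau,E)$ be a nonzero continuous finite-dimensional unitary representation of $G$. Then $\pi_t\otimes_\R\tau$ is infinite-dimensional, it determines $t$ and $\tau$, and it is irreducible if and only if $\tau$ is.
\end{lem}

\begin{proof}
If $\mathcal{H}_t$ were finite-dimensional, then $\pi_t$ would have finite image by Lemma \ref{normal}. The function $\omega_t(x,\cdot)$ would then attain a positive maximum, which is impossible for a $t$-eigenfunction with $t>1$.

Choose $N$ inside $\ker\tau$. Then $P_x(e_z\otimes a)=\omega_t(x,z)\,e_x\otimes a$, and therefore
\begin{equation}\label{fixed}
(\mathcal{H}_t\otimes E)^{N_x}=e_x\otimes E=E_x(t).
\end{equation}
So the construction in Proposition \ref{summand} recovers $t$ and $\tau$. To compare two such representations, use the same $N$ for both.

Let $W$ be a closed invariant subspace, and write $P_xW=e_x\otimes E'_x$ with $E'_x\subseteq E$. This space is contained in $W$. Applying $P_y$ for $y\sim x$ shows that $E'_x$ is a subspace $E'$ independent of $x$. It is therefore $\tau$-invariant. If $E'=0$, then $W$ is orthogonal to every $e_x\otimes E$, so $W=0$. If $E'=E$, then $W$ is the whole space. Hence $\pi_t\otimes\tau$ is irreducible when $\tau$ is. The converse is clear.
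\end{proof}

\section{The boundary-transitive case}

It remains to understand what is left once the summands $H(t)$ have been removed.

\begin{prp}\label{elem}
Fix $x\in V$. If $E_x(t)=0$ for all $t>1$, then $N$ fixes pointwise a nonpositive subspace of dimension $p$.
\end{prp}

\begin{proof}
By Proposition \ref{key}, $X=H^{N_x}$ is a Pontryagin space of negative index $p$. Write $X=X_-\oplus X_+$ with $X_-$ maximal negative and $X_+$ its orthogonal in $X$. Give $X$ the scalar product $B|_{X_+}-B|_{X_-}$. In this scalar product, $B$ is represented by $J=1-2P_-$, where $P_-$ is the projection onto $X_-$.

Fix $y\sim x$ and consider on $X$ the form
$$Q(v,w)=B(v,w)-B(P_yv,P_yw)=B\bigl(v,(1-P_xP_y)w\bigr).$$
By \eqref{ineq}, $Q$ is represented by a bounded operator $S\geq0$. Moreover, $Q(v,v)=0$ only if $v$ is fixed by $\langle N_x,N_y\rangle=N$.

Let $c>0$. The kernel of $S+cJ$ is $E_x(\sqrt{1+c})=0$. Since $S+cJ=(S+c)-2cP_-$ is a finite-rank perturbation of an invertible operator, it is invertible. The dimension of its negative spectral subspace is thus locally constant in $c$. This dimension is $p$ for large $c$, hence for all $c>0$.

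So, for every $c>0$, there is a $p$-dimensional subspace on which $Q+cB$ is negative definite. As $Q\geq0$, the form $B$ is negative definite there too. The subspace is therefore the graph of a contraction $U_c:X_-\to X_+$, and
$$Q(v+U_cv,\,v+U_cv)\leq-cB(v+U_cv,\,v+U_cv)\leq c\|v\|^2\qquad(v\in X_-).$$
Let $U$ be a weak limit of $U_c$ along a sequence $c\to0$. Then $U$ is a contraction, so its graph is nonpositive and of dimension $p$. Since $v\mapsto Q(v,v)$ is weakly lower semicontinuous, $Q$ vanishes on this graph. Hence $N$ fixes it pointwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
We prove existence by induction on $p$. If all the $E_x(t)$ vanish, then $H$ is elementary by Proposition \ref{elem}. Otherwise some $H(t)$ is nonzero. By Proposition \ref{summand} and (F2) we have $H=H(t)\oplus H(t)^\perp$, where the second summand is invariant and has smaller negative index. The first summand is described by \eqref{tensor}. Grouping the summands with the same $t$ gives the required decomposition.

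For uniqueness, consider any decomposition as in the statement. Let $Z\subseteq H_0$ be a nonpositive subspace as in the definition of elementary representations. Take $N$ small enough to fix $Z$ pointwise and to lie in every $\ker\tau_j$.

A nonzero $v\in E_x(t)\cap H_0$ would be negative. It would also be orthogonal to $Z$, because $t^2B(v,z)=B(P_xP_yv,z)=B(v,z)$ for $z\in Z$. Then $Z+v\K$ would be nonpositive, contradicting (F1) in $H_0$. Together with \eqref{fixed}, this shows that $H_1,\dots,H_n$ are precisely the nonzero spaces $H(t)$. Since one $N$ can be chosen for any two decompositions, they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $H$ be irreducible of index $p\geq1$. If it were elementary, it would contain a nonzero vector with finite orbit. It would then be finite-dimensional, with finite image by Lemma \ref{normal}. By Lemma \ref{compact} and irreducibility, $B$ would be definite, contrary to $p\geq1$.

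Hence Theorem \ref{structure} gives $H\cong\pi_t\otimes_\R\tau$. The remaining assertions follow from Lemmas \ref{irr} and \ref{normal}.
\end{proof}

\begin{rmk}\label{examples}
Suppose that every open normal subgroup of $G$ contains $G^\circ$. Then $\tau$ is the trivial character or the sign character of $G/G^\circ$. So $p=1$ and the representation comes from a real one, which is the conclusion of Viola's theorem.

This hypothesis holds for closed subgroups with property (P). Indeed, the edge fixators generate $G^\circ$, which is therefore simple by Tits' theorem \cite{tits}. It also holds for $G=\mathbf{G}(k)$, where $k$ is a non-archimedean local field and $\mathbf{G}$ is simply connected, almost simple and of $k$-rank one. Such a group has no proper subgroup of finite index (\cite{margulis}, I.1.5 and I.2.3).

On the other hand, let $p\geq2$, $\mathbb{F}=\mathbb{F}_{2^p}$ and $k=\mathbb{F}((u))$. The finite group $\Gamma=\mathbb{F}^\times\rtimes\mathrm{Gal}(\mathbb{F}/\mathbb{F}_2)$ acts on $k$, by rescaling $u$ and by acting on coefficients. The group $G=\mathrm{PGL}_2(k)\rtimes\Gamma$ is boundary-transitive on the Bruhat--Tits tree. Inducing a faithful character of $\mathbb{F}^\times$ gives an irreducible complex representation of $\Gamma$ of dimension $p$. Thus $G$ has irreducible Pontryagin representations of index $p$.
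\end{rmk}

\section{Matrix-valued kernels}

From now on, $G$ acts properly on $T$, preserves no proper subtree and fixes no end. Then $G$ contains a hyperbolic element \cite{tits}. Moreover, every $G$-orbit in $\partial T$ is dense, since its convex hull is an invariant subtree.

Fix a hyperbolic element $g$ with axis $A=(a_n)_{n\in\Z}$, where $ga_n=a_{n+L}$ and $L\geq1$. Put $o=a_0$ and $\xi_\pm=\lim_{n\to\pm\infty}a_n$. Segments are oriented, and $\bar s$ is the reverse of $s$.

In this section we assume that we are given segments $s_1,\dots,s_m$, of a common length $\ell\geq1$, such that
\begin{equation}\label{orbits}
\begin{gathered}
\text{the $2m$ orbits $Gs_i$, $G\bar s_i$ are distinct,}\\
\text{and none of them contains a segment of $A$.}
\end{gathered}
\end{equation}
Fix $\lambda>1$ and $p\geq1$, and let $R=(R_1,\dots,R_m)\in\mathrm{GL}_p(\K)^m$. For a segment $s$ of length $\ell$, set $\rho(s)=R_i$ if $s\in Gs_i$, set $\rho(s)=R_i^*$ if $s\in G\bar s_i$, and set $\rho(s)=1$ otherwise. If $(x_0,\dots,x_n)$ is the geodesic from $x$ to $y$, define
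$$k(x,y)=\lambda^n\,\rho(x_0,\dots,x_\ell)\,\rho(x_1,\dots,x_{\ell+1})\cdots\rho(x_{n-\ell},\dots,x_n),$$
where the product of matrices is empty if $n<\ell$. This kernel is $G$-invariant, and $k(y,x)=k(x,y)^*$.

Let $H=\ell^2(V,\K^p)$, let $\delta_w:\K^p\to H$ be the coordinate inclusions, and put
\begin{equation}\label{phi}
\phi_z=\sum_{w\in[o,z]}\delta_w\,k(o,w)^{-1}k(o,z):\ \K^p\to H.
\end{equation}
Given a form $B$ and a linear map $\phi:\K^p\to H$, define $\phi^\dag$ by $\langle a,\phi^\dag v\rangle=B(\phi a,v)$.

\begin{prp}\label{kernel}
If $R$ is close enough to $(1,\dots,1)$, there is a form $B$ that makes $H$ a Pontryagin space of negative index $p$ and satisfies $\phi_x^\dag\phi_y=-k(x,y)$ for all $x,y$. The formula $\pi(h)\phi_x=\phi_{hx}$ defines a Pontryagin representation of $G$.
\end{prp}

\begin{proof}
For $x\neq o$, let $x'$ be the neighbor of $x$ towards $o$. Then
$$\delta_o=\phi_o,\qquad\delta_x=\phi_x-\phi_{x'}M_x,\qquad M_x=k(o,x')^{-1}k(o,x).$$
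Here $M_x=\lambda$ if $d(o,x)<\ell$. Otherwise $M_x=\lambda\rho(s)$, where $s$ consists of the last $\ell$ edges of $[o,x]$.

The system \eqref{phi} is triangular, so the conditions $\phi_x^\dag\phi_y=-k(x,y)$ define a form on the finitely supported functions. Let $\Gamma_R(x,y)=\delta_x^\dag\delta_y$ be its matrix. By \eqref{bimkernel}, the matrix $\Gamma_1$ obtained for $R=(1,\dots,1)$ is diagonal, with entry $-1$ at $o$ and $\lambda^2-1$ elsewhere.

We claim that $\Gamma_R(x,y)=0$ whenever $d(x,y)\geq2\ell$. By symmetry we may assume $d(o,x)\leq d(o,y)$. Then $[x,y]$ ends with the last $\ell$ edges of $[o,y]$, and so does $[x',y]$ if $x\neq o$. For $z\in\{x,x'\}$ we therefore have $k(z,y)=k(z,y')M_y$, that is, $\phi_z^\dag\delta_y=0$. The claim follows.

If $d(x,y)<2\ell$, then $\Gamma_R(x,y)$ is one of finitely many polynomial expressions in $\lambda$, the $R_i$ and the $R_i^*$. So $\Gamma_R(x,y)\to\Gamma_1(x,y)$ uniformly in $x,y$ as $R\to(1,\dots,1)$.

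This expression involves only segments in the ball of radius $3\ell$ around $x$. Hence $\Gamma_R(x,y)=\Gamma_1(x,y)$ unless that ball meets a translate of some $s_i$. The vertices $x$ for which it does form finitely many $G$-orbits, so their balls of radius $2\ell$ have bounded size. Thus the number of nonzero blocks in each row and each column of the Hermitian matrix $\Gamma_R-\Gamma_1$ is bounded independently of $R$. By Schur's test, $\|\Gamma_R-\Gamma_1\|\to0$. For $R$ close to $(1,\dots,1)$, the operator $\Gamma_R$ is therefore bounded and invertible, with negative spectral subspace of dimension $p$.

The operators $\pi(h)$ exist by (F3). The group $G_o$ fixes the maximal negative subspace $\phi_o\K^p$, so it is uniformly bounded. Finitely supported functions have open stabilizers, so $\pi$ is continuous.
\end{proof}

We now extract an irreducible subrepresentation. By \eqref{orbits}, the kernel $k$ equals $\lambda^{d}$ on $A$, so we can define
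$$\Phi_\pm=\lim_{n\to\infty}\lambda^{-n}\phi_{a_{\pm n}}=\sum_{n\geq0}\lambda^{-n}\delta_{a_{\pm n}},\qquad Y_\pm=\Phi_\pm\K^p .$$
These maps satisfy
$$\pi(g)\Phi_\pm=\lambda^{\pm L}\Phi_\pm,\qquad\Phi_\pm^\dag\Phi_\pm=0,\qquad\Phi_-^\dag\Phi_+=-1.$$
Thus $Y_+\oplus Y_-$ is nondegenerate and contains a maximal negative subspace. Its orthogonal is a Hilbert space on which $\pi(g)$ is unitary. Consequently, in operator norm,
\begin{equation}\label{proj}
\lambda^{-nL}\pi(g)^{\pm n}\longrightarrow\Pi_\pm:=-\Phi_\pm\Phi_\mp^\dag\qquad(n\to\infty),
\end{equation}
and $\Pi_\pm$ is a projection onto $Y_\pm$.

Let $h\in G$, and let $\varepsilon,\eta$ be signs such that $\xi_\varepsilon\neq h\xi_\eta$. Then
\begin{equation}\label{line}
-\Phi_\varepsilon^\dag\pi(h)\Phi_\eta=\lim_{n\to\infty}\lambda^{-2n}k(a_{\varepsilon n},ha_{\eta n})=\lambda^j\prod_s\rho(s)
\end{equation}
for some $j\in\Z$. The ordered product runs over the segments of length $\ell$ in the line from $\xi_\varepsilon$ to $h\xi_\eta$. By \eqref{orbits}, all but finitely many factors equal $1$. In particular, the matrix \eqref{line} is invertible. For any $h\in G$ we put
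$$F(h)=-\Phi_-^\dag\pi(h)\Phi_+,\qquad\text{so that}\qquad\Pi_+\pi(h)\Phi_+=\Phi_+F(h).$$

\begin{prp}\label{strong}
Assume that, for every $q\geq1$, the matrices $F(h)^q$ with $h\in G$ span $M_p(\K)$ over $\R$. Then the closed span $H'$ of $\pi(G)Y_+$ is nondegenerate, infinite-dimensional, of index $p$, and strongly irreducible. The spectral radius of $\pi(g)$ on $H'$ is $\lambda^L$.
\end{prp}

\begin{proof}
Choose $h$ with $h\xi_+\neq\xi_+$. By \eqref{line} we have $\Pi_-\pi(h)Y_+=Y_-$, so $Y_-\subseteq H'$ by \eqref{proj}. By symmetry, $H'$ is also the closed span of $\pi(G)Y_-$. Since $H'$ contains $Y_+\oplus Y_-$, it contains a maximal negative subspace of $H$. It is therefore nondegenerate of negative index $p$. The assertion about the spectral radius follows from the description of $\pi(g)$ above.

For any $h\in G$, the sequence $\lambda^{-n}k(o,ha_n)$ is eventually equal to an invertible matrix. By \eqref{phi}, every nonzero vector of $\pi(h)Y_+$ thus has as its support exactly the ray from $o$ to $h\xi_+$. Vectors supported on distinct rays are linearly independent, and $G\xi_+$ is infinite. So $\dim H'=\infty$.

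It suffices to prove irreducibility for a normal subgroup $G_1$ of finite index $q$. Let $W\subseteq H'$ be closed and $G_1$-invariant. The elements $g^{nq}$ and $(g^nh)^q$ belong to $G_1$. So, by \eqref{proj}, $W$ is invariant under $\Pi_+$ and under $(\Pi_+\pi(h))^q$ for every $h\in G$. The latter operator acts on $Y_+\cong\K^p$ as $F(h)^q$. By our assumption,
\begin{equation}\label{alt}
\text{either}\quad\Pi_+W=0\quad\text{or}\quad Y_+\subseteq W.
\end{equation}
The same alternative holds for every translate $\pi(h)W$, as this subspace is also $G_1$-invariant.

Suppose $W\neq0$. Then $W$ is not orthogonal to all the translates of $Y_-$, so $\Pi_+\pi(h)W\neq0$ for some $h$. Replacing $W$ by a translate, we may assume that $Y_+\subseteq W$.

Now let $h\in G$ be arbitrary. Since $G\xi_+$ is infinite, $G_1$ does not fix $\xi_+$, so there is $h'\in G_1$ with $hh'\xi_+\neq\xi_-$. Then $F(hh')$ is invertible, and $\pi(h)W$ contains $\pi(hh')Y_+$. Hence $\Pi_+\pi(h)W\neq0$, and $Y_+\subseteq\pi(h)W$ by \eqref{alt}. So $W$ contains every translate of $Y_+$, and $W=H'$.
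\end{proof}

\section{The non-transitive case}

We keep the notation $g$, $A$, $\xi_\pm$, and assume that $G$ is not transitive on $\partial T$. Our aim is to choose the segments $s_i$ so that each matrix $R_i$ can be read off from a value of $F$.

\begin{dfn}
A segment is \textit{foreign} if it is not contained, in either orientation, in any translate of $A$.
\end{dfn}

\begin{lem}\label{foreign}
There exists a foreign segment.
\end{lem}

\begin{proof}
Suppose not, and let $\gamma:\Z\to V$ be a line. For each $n$ there is $h_n\in G$ mapping $\gamma[-n,n]$ into $A$. Multiplying by a power of $g$, we may assume that $h_n\gamma(0)\in\{a_0,\dots,a_{L-1}\}$. Then the $h_n$ lie in a compact set, and a cluster point maps $\gamma$ onto $A$.

Thus $\partial T=G\xi_+\cup G\xi_-$. Both orbits are $\sigma$-compact. By Baire's theorem one of them has nonempty interior, and is therefore open. Since all orbits are dense, it is the whole of $\partial T$, a contradiction.
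\end{proof}

\begin{lem}\label{segments}
For every $m\geq1$ there are segments $s_1,\dots,s_m$ of a common length satisfying \eqref{orbits}, an element $h_0\in G$, and elements $h_1,\dots,h_m\in\langle g,h_0\rangle$, with the following properties. We have $h_i\xi_+\neq\xi_-$ for $0\leq i\leq m$. If $\gamma_i$ is the line from $\xi_-$ to $h_i\xi_+$ and $\mathcal{S}=\bigcup_j(Gs_j\cup G\bar s_j)$, then:
\begin{enumerate}[label=(\alph*)]
\item no subsegment of $\gamma_0$ belongs to $\mathcal{S}$;
\item for $i\geq1$, the only subsegment of $\gamma_i$ that belongs to $\mathcal{S}$ is $s_i$.
\end{enumerate}
Here subsegments carry the orientation of the line.
\end{lem}

\begin{proof}
Let $r\geq1$ be the length of a foreign segment. For a parametrized line $\gamma$, put
$$D(\gamma)=\{j\in\Z:\ \gamma[j,j+r]\text{ is foreign}\}.$$
Since the orbits $G\xi_\pm$ are dense, some line from a point of $G\xi_-$ to a point of $G\xi_+$ contains our foreign segment. After translating it, we get $h_0\in G$ and a line $\gamma_0$ from $\xi_-$ to $h_0\xi_+$ with $D_0:=D(\gamma_0)\neq\emptyset$.

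Parametrize $\gamma_0$ so that, for some integers $b$ and $c\geq0$,
$$\gamma_0(j)=a_j\quad(j\leq-c),\qquad\gamma_0(j)=h_0a_{j-b}\quad(j\geq c).$$
Then $D_0$ is contained in $(-c-r,c)$, and its diameter $\Delta_0$ is less than $2c+r$.

We glue three translates of $\gamma_0$. Let $n,n'$ be integers such that $u=b+nL$ and $u'=b+n'L$ satisfy $u'>u>2(2c+r)$. Consider the lines
$$j\mapsto\gamma_0(j),\qquad j\mapsto h_0g^n\gamma_0(j-u),\qquad j\mapsto h_0g^nh_0g^{n'}\gamma_0(j-u-u').$$
The first two agree on $[c,u-c]$, and the last two agree on $[u+c,u+u'-c]$. These overlaps have length greater than $r$. So the three lines glue to a line from $\xi_-$ to $h_0g^nh_0g^{n'}h_0\,\xi_+$, whose set $D$ is
$$D_0\cup(D_0+u)\cup(D_0+u+u').$$
This set has diameter $\Delta_0+u+u'$. Its largest gap is $u'-\Delta_0$ and occurs only once, with $2|D_0|$ points on its left and $|D_0|$ points on its right. Hence no reflection of $\Z$ preserves it.

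Fixing $n$ and taking $m$ different values of $n'$, we obtain elements $h_1,\dots,h_m$ and lines $\gamma_1,\dots,\gamma_m$. The sets $D_i=D(\gamma_i)$, for $0\leq i\leq m$, have distinct diameters and the same minimum $j_0$. Let $\Delta$ be the largest of the diameters. Put
$$I=[j_0-\Delta,\,j_0+\Delta],\qquad s_i=\gamma_i[j_0-\Delta,\,j_0+\Delta+r]\quad(1\leq i\leq m),$$
and note that $D_i\subseteq I$.

Suppose that a translate of $s_i$ or of $\bar s_i$ is a subsegment of $\gamma_j$, where $0\leq j\leq m$. Comparing foreign subsegments, we get an isometry $\iota$ of $\Z$ with $\iota(D_i)=D_j\cap\iota(I)$. It is a translation in the first case and a reflection in the second. Now $\iota(I)$ is the ball of radius $\Delta$ around $\iota(j_0)\in D_j$, so it contains $D_j$. Hence $\iota(D_i)=D_j$. Comparing diameters gives $i=j$, and the asymmetry of $D_i$ forces $\iota=\mathrm{id}$.

This proves (a) and (b). Applied to the subsegment $s_j$ of $\gamma_j$, it also shows that the $2m$ orbits are distinct. None of them contains a segment of $A$, because each $s_i$ contains a foreign segment.
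\end{proof}

\begin{proof}[Proof of Theorem \ref{flex}]
Let $m=p^2\dim_\R\K$, and apply Lemma \ref{segments}. Let $X_1,\dots,X_m$ be the real basis of $M_p(\K)$ made of the matrices $u\mathrm{E}_{jk}$, where $\mathrm{E}_{jk}$ is a matrix unit and $u$ runs over the standard real basis of $\K$.

Fix $\lambda>1$ and put $R_i=\exp(\epsilon X_i)$, where $\epsilon>0$ is rational and small enough for Proposition \ref{kernel} to apply. By \eqref{line} and Lemma \ref{segments}, $F(h_0)$ is a positive scalar, and $F(h_i)$ is a positive multiple of $R_i$ for $i\geq1$. Also $F(1)=1$ and $F(g)=\lambda^L$.

For $q\geq1$, the matrices $R_i^q-1$ are the matrices $q\epsilon u\mathrm{E}_{jk}$ with $j\neq k$ and the matrices $(e^{q\epsilon u}-1)\mathrm{E}_{jj}$. They span $M_p(\K)$ over $\R$, because $\sin(q\epsilon)\neq0$. So Proposition \ref{strong} gives an infinite-dimensional, strongly irreducible representation $H'$ of index $p$. The spectral radius of $g$ on $H'$ is $\lambda^L$, so different values of $\lambda$ give non-isomorphic representations.

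Finally, suppose that $H'\cong\sigma\otimes_\R\tau$, where $\sigma$ is real of index $1$ and $\tau$ is finite-dimensional and unitary. Then $\dim\tau=p$. Passing in \eqref{proj} to a subsequence along which $\tau(g)^n\to1$, we find that $\Pi_+=\Pi'\otimes1$ on $H'$, where $\Pi'$ is a real projection of rank one.

Hence, after conjugating $\tau$ by a fixed matrix, we have $F(h)=c(h)\tau(h)$ with $c(h)\in\R$ for all $h\in G$. As $F(g)$ and $F(h_0)$ are nonzero real scalars, so are $\tau(g)$ and $\tau(h_0)$. Since $h_i\in\langle g,h_0\rangle$, every $R_i$ is then a real scalar. This is possible only if $(p,\K)=(1,\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Part (b) is contained in Theorem \ref{flex}. In part (a), the group $G$ is noncompact because it preserves no proper subtree, so Theorem \ref{Main} applies. An irreducible representation of index $p\geq1$ is thus of the form $\pi_t\otimes_\R\tau$. Its restriction to the open finite-index subgroup $\ker\tau$ is a sum of $p$ copies of $\pi_t\otimes_\R\K$. If it is strongly irreducible, then $p=1$.
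\end{proof}

\end{document}
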